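\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\ind}{\boldsymbol 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vt}{\vartheta}
\allowdisplaybreaks

\begin{document}
\title[Parabolic SPDEs observed on arbitrary sets]
{Identifiability and efficient estimation for parabolic SPDEs in two space dimensions based on arbitrary observation sets}
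\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A second-order parabolic SPDE on a bounded planar domain is observed, over a fixed time horizon, on an arbitrary set $E$ of interior space-time points. We show that the integral $\Lambda(E)$ of $\log(1/\mathrm{dist}(\cdot,E))$ decides whether the equation can be identified. For a nonlinear reaction term there is a dichotomy. If $\Lambda(E)<\infty$, that is, if $E$ is a Beurling--Carleson set, then all reaction terms give equivalent laws. If $\Lambda(E)=\infty$, then the data determine the diffusivity, the advection, the volatility, the damping parameter and values of the derivative of the reaction term. For the linear equation with diffusivity $\theta_2$, the Fisher information of the reaction coefficient is asymptotic to $\Lambda(E)/(4\pi\theta_2)$, uniformly over all finite $E$. We construct an estimator that attains this bound when the other coefficients are unknown.
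\end{abstract}
\maketitle

\section{Introduction}
Let $D\subset\RR^2$ be a bounded domain. We study the stochastic partial differential equation (SPDE)
\begin{align}
\dd X_t(x)&=\bigl\{\theta_2\Delta X_t(x)+\theta_1\partial_{x_1}X_t(x)+\eta_1\partial_{x_2}X_t(x)+f(X_t(x))\bigr\}\dd t+\sigma\,\dd W^Q_t(x),\label{spde}\\
X_0&=\xi,\qquad X_t|_{\partial D}=0,\nonumber
\end{align}
where $W^Q$ is a $Q$-Wiener process with damping parameter $\alpha\in(0,1)$. The coefficients $\theta_2>0$, $\theta_1$, $\eta_1$, $\sigma>0$, the exponent $\alpha$ and the reaction term $f$ are unknown. For $D=(0,1)^2$ and $f(u)=\theta_0u$ this is the model of Tonaki, Kaino and Uchida \cite{TKU23} with their $Q_2$-Wiener process. The data are $\{X(z):z\in E\}$, where $X(t,x)=X_t(x)$ and $E$ is any subset of a fixed compact window $\OO\subset(0,\infty)\times D$.

Equations of this kind describe, among other things, sea surface temperature anomalies \cite{PO}. Such fields are measured by buoys, drifters and satellites, at irregular points and with gaps. A basic question is therefore which observation sets determine the equation, and how much information a given set carries.

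Inference from point observations has mainly been developed for regular sampling. In one space dimension we refer to Bibinger and Trabs \cite{BT} and to Hildebrandt and Trabs \cite{HT}, who also proved that $\theta_0$ is not identifiable on a fixed horizon. In two dimensions, \cite{TKU23} estimated the coefficients from a grid in the square. The rates were improved in \cite{TKU25}, and unknown $\alpha$ was treated in \cite{Bos,TKUdamp}. For the noise considered here, none of these papers estimates $\theta_0$, and \cite[Remark 2]{TKU25} states that it cannot be estimated. Later work recovers $\theta_0$ by letting the diffusivity or the noise tend to zero \cite{TKUdiff,TKU26}.

Two is in fact the critical dimension for the reaction term. A logarithmic rate is available from continuously observed Fourier modes, by Huebner and Rozovskii \cite{HR}, and from certain continuously observed local averages, by Altmeyer, Tiepner and Wahl \cite{ATW}. The analogous borderline case in spatial statistics is the range parameter of a Mat\'ern field in dimension four \cite{Zha,And,BK,Pil,Mic}. These are the closest earlier results known to us. They concern Gaussian models.

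In this paper we answer the question for every observation set. Give $\RR^3$ the parabolic norm $|(t,x)|=|t|^{1/2}+|x|$, let $\rho_E$ be the distance to $E$, and put
\begin{equation}\label{Lambda}
\Lambda(E)=\int_{\RR^3}\log_+\frac1{\rho_E(z)}\,\dd z .
\end{equation}
Finiteness of \eqref{Lambda} is the Beurling--Carleson condition of function theory \cite{Car}. Our results are the following.
\begin{enumerate}
\item[(i)] In the linear model, the Fisher information for $\theta_0$ is $(1+o(1))\Lambda(E)/(4\pi\theta_2)$ as $\Lambda(E)\to\infty$, with no condition on the geometry of $E$.
\item[(ii)] The whole parameter can be estimated consistently from finite sets $E_n$ if and only if $\Lambda(E_n)\to\infty$. In that case we construct an estimator which is efficient for $\theta_0$.
\item[(iii)] On a Beurling--Carleson set, the law of the nonlinear solution is equivalent to a Gaussian law that does not depend on $f$. On every other set, the data determine $\theta_2,\theta_1,\eta_1,\sigma,\alpha$ and the value of $f'(X)$ at certain points.
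\end{enumerate}

The upper bound in (i) majorizes a spectral density by spectral densities of finite range. This uses the wave equation as in \cite{CGT,Bau}. The first step of the estimator follows Le Cam's method of tests \cite{LC}, and its analysis uses space-time increments in the spirit of \cite{HT,TKU25}. For (iii) we apply Girsanov's theorem to a process that agrees with the solution only on $E$. For a single time slice, this is the idea of the time-shifted Girsanov method; see \cite{MRS}. Our process is built from a cutoff of Whitney type.

Section \ref{sec2} fixes the model, Section \ref{sec3} states the results, and Section \ref{sec4} evaluates $\Lambda$ for several designs. All proofs are in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}
Let $A=-\Delta$ with the Dirichlet condition on $D$. Its eigenvalues are $0<\lambda_1\le\lambda_2\le\cdots$, with orthonormal eigenfunctions $e_i$. No regularity of $\partial D$ is needed. Let $B_i$ be independent two-sided Brownian motions, and let $\mathscr F_t$ be generated by their increments up to time $t$. Put $\kappa=(\theta_1,\eta_1)/\theta_2$ and
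\begin{equation*}
W^Q_t(x)=\ee^{-\kappa\cdot x/2}\sum_{i\ge1}(\lambda_i+\mu_0)^{-\alpha/2}e_i(x)B_i(t),
\end{equation*}
where $\mu_0>-\lambda_1$ is known. We write $\nu=(\kappa,\theta_2,\sigma^2,\alpha)$.

For $f(u)=\theta_0u$, set
\begin{equation*}
\Gamma=\frac{|\kappa|^2}4-\frac{\theta_0}{\theta_2},\qquad a(\lambda)=\theta_2(\lambda+\Gamma),\qquad \vt=(\Gamma,\nu).
\end{equation*}
If $\Gamma>-\lambda_1$, then \eqref{spde} has the stationary solution $X=\ee^{-\kappa\cdot x/2}Y$, where
\begin{equation}\label{Y}
Y_t(x)=\sigma\sum_{i\ge1}(\lambda_i+\mu_0)^{-\alpha/2}e_i(x)\int_{-\infty}^t\ee^{-a(\lambda_i)(t-u)}\dd B_i(u).
\end{equation}
We denote its law on $\RR^E$ by $\PP^E_\vt$. The parameter space $\Theta$ is a product of six nondegenerate compact intervals on which $\Gamma>-\lambda_1$, $\theta_2>0$, $\sigma^2>0$ and $0<\alpha<1$.

For the semilinear equation we impose the following condition.
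\begin{asm}\label{asm}
The function $f$ is continuously differentiable with bounded derivative, and $\xi$ is a bounded deterministic function.
\end{asm}
The semigroup $\ee^{-uA}$ contracts the supremum norm, and the stochastic convolution has bounded variance by Lemma \ref{lem1} below. Picard iteration therefore gives a unique mild solution whose fourth moments are bounded on bounded time intervals. Its law on $\RR^E$ is denoted by $\PP^E_{\nu,f,\xi}$.

Let $v_E(r)$ be the Lebesgue measure of $\{\rho_E<r\}$. Then
\begin{equation*}
\Lambda(E)=\int_0^1v_E(r)\frac{\dd r}r .
\end{equation*}
A ball $B(z,r)$ has volume proportional to $r^4$, and a covering argument gives $v_E(2r)\le Cv_E(r)$. The functional $\Lambda$ is monotone and subadditive. On nonempty sets it is bounded below by a positive constant. By monotone convergence, $\Lambda(E)$ is the supremum of $\Lambda(F)$ over finite $F\subset E$. Its finiteness is unchanged if $\rho_E$ is replaced by the Euclidean distance.

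\begin{rmk}
For the $Q_1$-Wiener process of \cite{TKU23}, the covariance of the noise itself contains $\theta_0$, so that $\theta_0$ can be read from volatilities. That case, and the case of unknown $\mu_0$, are not treated here.
\end{rmk}

\section{Main results}\label{sec3}
\subsection{Linear SPDE}
For a finite set $E\subset\OO$, let $I_E(\vt)$ be the Fisher information of $\PP^E_\vt$ for $\theta_0$, with $\nu$ held fixed.

\begin{thm}\label{th1}
For every $\vt\in\Theta$ and $\varepsilon>0$ there is $C$ such that, for all nonempty finite $E\subset\OO$,
\begin{equation*}
\Bigl|I_E(\vt)-\frac{\Lambda(E)}{4\pi\theta_2}\Bigr|\le\varepsilon\Lambda(E)+C .
\end{equation*}
\end{thm}

Now let $E_n\subset\OO$ be finite sets and $\Lambda_n=\Lambda(E_n)$. When $\Lambda_n\to\infty$, define
\begin{equation*}
J=\max\{j\ge1:v_{E_n}(2^{-j})\ge j^{-2}\},\qquad J'=J-\lceil J^{3/4}\rceil,\qquad \delta_J=4^{-J}\,16^{J^{2/3}} .
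\end{equation*}
Thus $2^{-J}$ is the finest resolution that the design reaches on a set of appreciable volume. Choose $F'\subset F\subset E_n$ such that $F'$ is a maximal $2^{-J'}$-separated subset of $E_n$ and $F$ is a maximal $2^{-J}$-separated subset.

The estimator has two steps. Let $\Theta_J\subset\Theta$ be a grid of mesh $\exp(-J^{3/2})$. Maximize the likelihood of $X|_F$ over $\Theta_J$, and let $\hat\nu$ be the $\nu$-component of a maximizer.

Next fix any $\Gamma^\circ$ in the range of $\Gamma$. Let $K$ be the covariance matrix of $\mathbf X=X|_{F'}$ under $(\Gamma^\circ,\nu)$, and let $\dot K$ be its derivative in $\theta_0$. Set
\begin{equation}\label{Z}
Z(\nu)=\theta_2\Bigl(\frac{|\kappa|^2}4-\Gamma^\circ\Bigr)+\frac{\mathbf X^{\mathsf T}K^{-1}\dot KK^{-1}\mathbf X-\tr(K^{-1}\dot K)}{\tr\{(K^{-1}\dot K)^2\}},\qquad \hat\theta_0=Z(\hat\nu).
\end{equation}
The advection is estimated by $(\hat\theta_1,\hat\eta_1)=\hat\theta_2\hat\kappa$.

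\begin{thm}\label{th2}
Let $\vt\in\Theta$.
\begin{enumerate}
\item If $\liminf_n\Lambda_n<\infty$, then there is no consistent estimator of $\theta_0$, even when $\nu$ is known.
\item If $\Lambda_n\to\infty$, then $J\to\infty$, $\PP_\vt(|\hat\nu-\nu|\le\delta_J)\to1$ and
\begin{equation*}
\sqrt{\Lambda_n}\,(\hat\theta_0-\theta_0)\stackrel d\longrightarrow N(0,4\pi\theta_2).
\end{equation*}
For fixed $\nu$, the convergence is uniform in $\Gamma$.
\item If $\Lambda_n\to\infty$, then the family $\PP^{E_n}_\vt$ with $\nu$ fixed is locally asymptotically normal in $\theta_0$, with rate $\sqrt{\Lambda_n}$ and information $1/(4\pi\theta_2)$.
\end{enumerate}
\end{thm}

\begin{rmk}
By (3) and the local asymptotic minimax theorem \cite[Chapter 8]{vdV}, the limit in (2) is optimal among all estimators that use all of $X|_{E_n}$ and know $\nu$. Ignorance of the other five parameters thus costs nothing. The bound $\delta_J$ for $\hat\nu$ is not claimed to be sharp for every design. The grid $\Theta_J$ is chosen to simplify the proof, without regard to computing time.
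\end{rmk}

\begin{rmk}\label{rmkinit}
The two limits in (2) remain true, for each fixed $\vt$, if the linear equation starts from an unknown bounded function $\xi$. This is shown at the end of Section \ref{sec5}.
\end{rmk}

\subsection{Semilinear SPDE}
The same estimator can be applied to data from the nonlinear equation. It then recovers $\nu$, and its localized version recovers $f'$.

\begin{thm}\label{th3}
Let $X$ solve \eqref{spde} under Assumption \ref{asm}, with $(\Gamma^\circ,\nu)\in\Theta$, and let $\Lambda_n\to\infty$. Then $\PP(|\hat\nu-\nu|\le\delta_J)\to1$. If in addition $\sup_{z\in E_n}|z-z^*|\to0$ for some $z^*$, then
\begin{equation*}
\hat\theta_0\stackrel p\longrightarrow f'(X(z^*)).
\end{equation*}
\end{thm}

For an arbitrary set $E\subset\OO$, put
\begin{equation*}
E^*=\{z:\Lambda(E\cap B(z,r))=\infty\text{ for all }r>0\}.
\end{equation*}
By compactness and subadditivity, $E^*\ne\emptyset$ if and only if $\Lambda(E)=\infty$. We write $\KL$ for relative entropy.

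\begin{thm}\label{th4}
Let $E\subset\OO$ be any nonempty set, and let $(f,\xi)$ and $(\tilde f,\tilde\xi)$ satisfy Assumption \ref{asm}.
\begin{enumerate}
\item For $\vt=(\Gamma,\nu)\in\Theta$ there is $C$, independent of $E$, such that
\begin{equation}\label{KL}
\KL(\PP^E_{\nu,f,\xi}\,|\,\PP^E_\vt)+\KL(\PP^E_\vt\,|\,\PP^E_{\nu,f,\xi})\le C\Lambda(E).
\end{equation}
Hence, if $\Lambda(E)<\infty$, the laws $\PP^E_{\nu,f,\xi}$, $\PP^E_{\nu,\tilde f,\tilde\xi}$ and $\PP^E_\vt$ are equivalent.
\item Suppose that $\Lambda(E)=\infty$. Then $\nu$, and $f'(X(z^*))$ for each $z^*\in E^*$, are limits in probability of statistics of $X|_E$. The laws $\PP^E_{\nu,f,\xi}$ and $\PP^E_{\tilde\nu,\tilde f,\tilde\xi}$ are singular if $\nu\ne\tilde\nu$, or if $f'\ne\tilde f'$ almost everywhere. They are not equivalent unless $\nu=\tilde\nu$ and $f-\tilde f$ is constant.
\end{enumerate}
\end{thm}

\section{Examples}\label{sec4}
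Let $\OO=[\tau,1]\times D_0$, where $0<\tau<1$ and $D_0\subset D$ is a closed rectangle.

\subsection*{Grids} Consider the points $(i/N,j_1/M_1,j_2/M_2)$ that lie in $\OO$, and put $m=\sqrt N\wedge M_1\wedge M_2$. Then $\Lambda=|\OO|\log m+O(1)$. So $\theta_0$ is estimable exactly when $m\to\infty$, and no relation between $N$, $M_1$ and $M_2$ is required.

\subsection*{Optimal designs} A set of $n$ points has $v_E(r)\le Cnr^4$, and $v_E(r)\le|\OO|+O(r)$. Hence $\Lambda(E)\le\frac14|\OO|\log n+O(1)$.

For $n$ independent uniform points in $\OO$, we have $v_E(n^{-1/4+\varepsilon})\to|\OO|$ in probability for each small $\varepsilon>0$. This design therefore attains the upper bound to first order. The smallest asymptotic variance for $\theta_0$ over all designs and estimators is thus
\begin{equation*}
\frac{16\pi\theta_2}{|\OO|\log n}.
\end{equation*}
For the same design $\delta_J=n^{-1/2+o(1)}$, which is the parametric rate up to the factor $n^{o(1)}$.

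\subsection*{Sensors} Every set of Euclidean upper Minkowski dimension less than three has $\Lambda<\infty$. This includes finitely many sensors moving along H\"older paths, and finitely many smooth curves of fixed sensors, all recorded continuously. Such data can never separate one reaction term from another. A fixed network $S\subset D_0$, recorded continuously, can do so if and only if $\int\log_+(1/\mathrm{dist}(x,S))\,\dd x=\infty$.

\subsection*{Snapshots} Let $E=\mathcal T\times D_0$ with $\mathcal T\subset[\tau,1]$ closed. Then $\Lambda(E)<\infty$ if and only if $\mathcal T$ is a null set whose complementary intervals satisfy $\sum|I|\log(1/|I|)<\infty$. Snapshots at the times $\tau+1/\log k$, for all large $k$, determine $\theta_0$. Snapshots at the times $\tau+1/(\log k)^2$ do not.

\section{Proofs}\label{sec5}
The following conventions are used throughout.
\begin{enumerate}
\item[1.] Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on the design, on $r$, on $J$ or on $\vt\in\Theta$. We write $\rho=\rho_E$ and $v=v_E$.
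\item[2.] $D_1\subset D$ is a compact neighbourhood of the spatial projection of $\OO$. Measures $\mu$ are finite, signed and compactly supported in $\RR\times D_1$. We write $|\mu|$ for the total variation and $X(\mu)=\int X\dd\mu$.
\item[3.] A real function $m(\omega,\lambda)$, even in $\omega$, acts on $L^2(\RR\times D)$ as the operator $m(-\mathrm i\partial_t,A)$. Its kernel is $m(z,z')$, and $m\delta_z=m(\cdot,z)$. On the diagonal,
\begin{equation*}
m(z,z)=\sum_ie_i(x)^2\int m(\omega,\lambda_i)\frac{\dd\omega}{2\pi}.
\end{equation*}
We put $m_r(\omega,\lambda)=m(r^2\omega,r^2\lambda)$.
\item[4.] The spectral density of $Y$, its logarithmic derivative in $\theta_0$, and a weight are
\begin{equation*}
p=\frac{\sigma^2(\lambda+\mu_0)^{-\alpha}}{\omega^2+a(\lambda)^2},\qquad s=\frac{2a(\lambda)}{\omega^2+a(\lambda)^2},\qquad w=\frac1{1+|\omega|+\lambda}.
\end{equation*}
\item[5.] For finite $E$, let $P$ be the orthogonal projection onto the span of $\{p^{1/2}\delta_z:z\in E\}$. We have $\mathrm{Cov}(Y(\mu),Y(\mu'))=\langle p^{1/2}\mu,p^{1/2}\mu'\rangle$. So if $K,K'$ are the covariance matrices on $E$ for densities $p,p'$ and the same $\kappa$, then $K^{-1/2}K'K^{-1/2}$ is unitarily equivalent to $P(p'/p)P$ on the range of $P$. In particular,
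\begin{equation*}
I_E=\tfrac12\|PsP\|_\HS^2 .
\end{equation*}
\end{enumerate}

We also use three standard facts.
\begin{enumerate}
\item[(F1)] Let $\zeta$ be standard Gaussian and $M$ symmetric. Then $\mathcal Q=\langle M\zeta,\zeta\rangle-\tr M$ has variance $2\|M\|^2_\HS$, and
\begin{equation*}
\PP(|\mathcal Q|>u)\le2\exp\{-c\min(u^2/\|M\|_\HS^2,\ u/\|M\|_\op)\}.
\end{equation*}
After normalization, $\mathcal Q$ is asymptotically normal if $\|M\|_\op/\|M\|_\HS\to0$.
\item[(F2)] Put $\mathfrak h(K,K')=\|K^{-1/2}(K'-K)K^{-1/2}\|_\HS$. The total variation distance of $N(0,K)$ and $N(0,K')$ is $O(\mathfrak h)$. If $K'\lesssim K$, their Hellinger affinity is at most $\ee^{-c\mathfrak h^2}$. If $K'\asymp K$, their relative entropy is $O(\mathfrak h^2)$.
\item[(F3)] For probability measures $\PP,\PP'$ and an event $S$,
\begin{equation*}
\PP(S)\le\frac{\KL(\PP|\PP')+\log2}{\log(1/\PP'(S))}.
\end{equation*}
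\end{enumerate}

\subsection{Proofs of lemmas}
Let $\mathcal A$ be the class of real functions $k(\omega,\lambda)$, even in $\omega$, such that $k(\omega,|\zeta|^2)$ is the Fourier transform of a function in $C_c^\infty(\RR^3)$.

\begin{lem}\label{lem1}
\begin{enumerate}
\item For all $x\in D$ and $u>0$, $\sum_{\lambda_i\le u}e_i(x)^2\le u$. Suppose that $|G_r(u)|\lesssim(1+u)^{-2}$ for $u\ge r^2\lambda_1$, and that $G_r$ converges locally uniformly on $(0,\infty)$ to a continuous function $G$ as $r\to0$. Then, uniformly on $D_1$,
\begin{equation*}
r^2\sum_iG_r(r^2\lambda_i)e_i(x)^2\to\frac1{4\pi}\int_0^\infty G(u)\,\dd u .
\end{equation*}
\item If $\psi(|\zeta|^2)$ is the Fourier transform of a function in $C_c^\infty(\RR^2)$, then the kernel of $\psi(r^2A)$ is $O(r^{-2})$ and vanishes for $|x-x'|\ge Rr$, with $R=R(\psi)$. If $k\in\mathcal A$, then $k_r(z,z')=0$ for $|z-z'|\ge Rr$, with $R=R(k)$.
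\item Let $k_*\ge0$ be continuous, even in $\omega$ and compactly supported in $\RR\times[0,\infty)$. There are $k\in\mathcal A$ with $k^2\ge k_*^2$ for which $\sup w^{-10}|k-k_*|$ is arbitrarily small.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Dirichlet heat kernel satisfies $4\pi u\,\ee^{-uA}(x,x)\le1$, which gives the first bound. The left side tends to $1$ as $u\to0$, uniformly on $D_1$. By Karamata's theorem, the measures $r^2\sum_ie_i(x)^2\delta_{r^2\lambda_i}$ converge vaguely to $\dd u/4\pi$ along any sequences $r\to0$, $x\in D_1$. The first bound controls the contributions of small and large $u$.

(2) The function $u\mapsto\psi(u^2)$ is the Fourier transform of a smooth even function with compact support. Hence $\psi(r^2A)$ is a superposition of the operators $\cos(u\sqrt A)$ with $|u|<Rr$, and waves travel with unit speed. The size bound follows from (1) and the Cauchy--Schwarz inequality. For $k$, apply this to each time slice of its inverse Fourier transform in $\omega$.

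(3) Add to $k_*$ a small multiple of a bump function equal to $1$ on its support. Approximate the sum, as a function of $(\omega,\zeta)$, uniformly by a function in $C_c^\infty$ with the same symmetries. Then multiply the inverse Fourier transform by a wide symmetric cutoff. This last approximation converges in the Schwartz topology.
\end{proof}

Define the Euclidean norm
\begin{equation*}
\|\mu\|_\alpha^2=\int_{\RR^3}\frac{|\hat\mu(\omega,\zeta)|^2\,\dd\omega\,\dd\zeta}{(1+|\zeta|^2)^\alpha\{\omega^2+(1+|\zeta|^2)^2\}} .
\end{equation*}

\begin{lem}\label{lem2}
The following hold uniformly for $\alpha$ in compact subsets of $(0,1)$.
\begin{enumerate}
\item $\mathrm{Var}_\vt X(\mu)\asymp\|\mu\|_\alpha^2$, and $\|x_l\mu\|_\alpha\lesssim\|\mu\|_\alpha$ for $l=1,2$.
\item $\|\mu\|_\alpha\lesssim|\mu|$ and $\|\delta_z-\delta_{z'}\|_\alpha\lesssim|z-z'|^\alpha$.
\item If the points $z$ are $r$-separated and $r\le1$, then $\|\sum c_z\delta_z\|^2_\alpha\gtrsim r^{2\alpha}\sum c_z^2$.
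\end{enumerate}
\end{lem}

\begin{proof}
(1) The standard deviation of $Y(\mu)$ is dual to the norm $\|p^{-1/2}u\|$, and
\begin{equation*}
\|p^{-1/2}u\|^2\asymp\int\bigl(\|A^{\alpha/2}\partial_tu\|^2+\|A^{1+\alpha/2}u\|^2\bigr)\dd t .
\end{equation*}
The norm $\|\cdot\|_\alpha$ is dual to the same expression with the norms of $H^\alpha(\RR^2)$ and $H^{2+\alpha}(\RR^2)$. Multiplication by a function in $C_c^\infty(D)$ maps each of $\mathscr D(A^{\beta/2})$ and $H^\beta(\RR^2)$ boundedly into both spaces. This is clear for $\beta=0$, follows from interior elliptic regularity for $\beta=4$, and holds in between by interpolation. Apply it to functions equal to $\ee^{\pm\kappa\cdot x/2}$ or $x_l$ on $D_1$, and use duality.

(2) The weight is integrable. Integrating in $\omega$ bounds $\|\delta_z-\delta_{z'}\|_\alpha^2$ by a multiple of
\begin{equation*}
\int\min\{1,(1+|\zeta|^2)|z-z'|^2\}(1+|\zeta|^2)^{-1-\alpha}\dd\zeta\lesssim|z-z'|^{2\alpha}.
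\end{equation*}

(3) Test against $u=\sum c_z\varphi_z$, where the $\varphi_z$ are disjoint parabolic bumps of radius $r/2$ with $\varphi_z(z)=1$. The squared dual norm of $u$ is $O(r^{-2\alpha}\sum c_z^2)$. Indeed, this holds for $\alpha=0,1$ by disjointness, and in between by H\"older's inequality.
\end{proof}

\begin{lem}\label{lem3}
Let $E$ be finite and $4\le b\le6$. If $m\ge0$ and $mp\le w^b$, then
\begin{equation*}
\tr(Pm)\lesssim\int_0^1r^{2b-8-2\alpha}v(r)\frac{\dd r}r .
\end{equation*}
In particular, $\tr(Ps^2)\lesssim\Lambda(E)$ and $\tr(Pw^3)\lesssim1$.
\end{lem}

\begin{proof}
Let $k\in\mathcal A$. We have $\langle p^{-1/2}k_r\delta_z,p^{1/2}\delta_{z'}\rangle=k_r(z',z)$. By Lemma \ref{lem1}(2), $P$ therefore annihilates $p^{-1/2}k_r\delta_z$ when $\rho(z)\ge Rr$. Hence
\begin{equation}\label{key}
\tr(Pk_r^2/p)=\int\|Pp^{-1/2}k_r\delta_z\|^2\dd z\le\int_{\{\rho<Rr\}\cap(\RR\times D)}(k_r^2/p)(z,z)\,\dd z .
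\end{equation}
By Lemma \ref{lem1}(1), the last integrand is $O(r^{-8-2\alpha})$ for $r\le1$.

Choose $k$ with $k^2\ge1$ on $\{|\omega|+\lambda\le1\}$. Then $w^b\le2b\int_0^1r^{2b}k_r^2\,\dd r/r$. Since $m\mapsto\tr(Pm)$ is monotone and $v(Rr)\lesssim v(r)$, the bound follows. The special cases come from $s^2p\lesssim w^{4+\alpha}$ and $w^3p\lesssim w^5$.
\end{proof}

Write $K_\vt(\mu,\mu')=\mathrm{Cov}_\vt(X(\mu),X(\mu'))$, and let $\dot K_\vt$ be its derivative in $\theta_0$. Put
\begin{equation*}
N(\mu)=\|\mu\|_\alpha+8^{-J}|\mu| .
\end{equation*}
Fix $\beta>0$ so small that $\alpha\pm\beta\in(0,1)$ throughout $\Theta$.

\begin{lem}\label{lem4}
For the derivative $\partial$ in any coordinate of $\vt$,
\begin{equation*}
|\partial K_\vt(\mu,\mu')|+|\partial\dot K_\vt(\mu,\mu')|\lesssim JN(\mu)N(\mu').
\end{equation*}
On a $2^{-J}$-separated subset of $\OO$, the matrices $\partial K_\vt$ and $\partial\dot K_\vt$ lie between $-CJK_\vt$ and $CJK_\vt$.
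\end{lem}

\begin{proof}
Derivatives in $\Gamma,\theta_2,\sigma^2$ multiply $p$ by bounded functions. Derivatives in $\kappa$ multiply a measure by $-x_l/2$. Both cases are covered by Lemma \ref{lem2}(1).

The derivative in $\alpha$ produces the factor $\log(\lambda+\mu_0)$, whose modulus is $O(J+64^{-J}\lambda^\beta)$. Moreover $\langle p\lambda^\beta\mu,\mu\rangle\asymp\|\mu\|^2_{\alpha-\beta}\lesssim|\mu|^2$. This proves the first claim.

A $2^{-J}$-separated set has $O(16^J)$ points. For $\mu$ supported on it, Lemma \ref{lem2}(3) gives $|\mu|\lesssim4^J2^{\alpha J}\|\mu\|_\alpha$. Hence $N(\mu)^2\asymp K_\vt(\mu,\mu)$.
\end{proof}

The last lemma is used for the nonlinear equation. In it, $\|\cdot\|_{L^2}$ is the norm of a random variable. Linear parabolic estimates extend to $L^q$-valued functions by pairing with elements of the dual space. In particular, if $W$ and $(\partial_t-\theta_2\Delta)W$ are bounded in $L^q$ on an open set, then $W$ is locally Lipschitz in $L^q$ for the parabolic metric.

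\begin{lem}\label{lem5}
Let $\UU$ be open and relatively compact in $(0,\infty)\times D$, and let $\mathcal K\subset\UU$ be compact. For every finite $E\subset\mathcal K$ there is a deterministic linear operator $\Pi$, acting on each time slice separately, with the following properties. The constant $C$ depends only on $\Theta$. The constant $C'$ may also depend on $\UU$ and $\mathcal K$, but not on $E$.
\begin{enumerate}
\item $\Pi W$ is supported in a compact subset of $\UU$, and
\begin{equation*}
\|\Pi W(t,x)\|_{L^2}\le C'\sup_{x':(t,x')\in\UU}\bigl(\|W(t,x')\|_{L^2}+\|\nabla W(t,x')\|_{L^2}\bigr).
\end{equation*}
\item Let $(\partial_t-\theta_2\Delta)W=H$ and $\|W\|_{L^2}+\|H\|_{L^2}\le M$ on $\UU$. Then $\Pi W=W$ on $E$, and $\Pi W$ is $\alpha$-H\"older in $L^2$ with constant $C'M$.
\item If moreover $\|H(z)-H(z')\|_{L^2}\le\ell|z-z'|^\alpha$ on $\UU$, then
\begin{equation*}
\EE\int\bigl(\|A^{\alpha/2}(\partial_t-\theta_2\Delta)\Pi W\|^2+\|A^{\alpha/2}\Pi W\|^2\bigr)\dd t\le C\ell^2\Lambda(E)+C'M^2 .
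\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
Take $\varphi\in C_c^\infty(\RR^2)$ with integral $1$ and vanishing moments of orders $1$ and $2$. Let $\mathsf S_j$ be spatial convolution with $4^j\varphi(2^j\cdot)$, and let $\mathsf D_j=\mathsf S_j-\mathsf S_{j-1}$. Let $\chi_j$ be a smooth function equal to $1$ on $E$ and supported in $\{\rho<2^{-j}\}$, with $|\partial_t^i\nabla^l\chi_j|\lesssim2^{j(2i+l)}$. For $j_0=j_0(\UU,\mathcal K)$ large, put
\begin{equation*}
\Pi W=\chi_{j_0}\mathsf S_{j_0}W+\sum_{j>j_0}\chi_j\mathsf D_jW .
\end{equation*}
Part (1) holds because $\mathsf D_j$ gains a factor $2^{-j}$ on Lipschitz functions.

In (2), $W$ is Lipschitz near $\mathcal K$, and the sum telescopes on $E$. Its $j$-th term has size at most $C'M2^{-j}$ and Lipschitz constant at most $C'M$. The H\"older bound follows.

For (3), we claim that for $z$ near $\mathcal K$, $j>j_0$ and $l\le2$,
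\begin{equation}\label{schauder}
\|\nabla^l\mathsf D_jW(z)\|_{L^2}\le C\ell\,2^{j(l-2-\alpha)}+C'M2^{-3j}.
\end{equation}
Choose $\varrho=\varrho(\UU,\mathcal K)$ with $B(z,3\varrho)\subset\UU$. Let $\chi$ be a standard cutoff equal to $1$ on $B(z,\varrho)$ and supported in $B(z,2\varrho)$. The field $H_1=\chi\cdot(H-H(z))$ has spatial H\"older constant at most $C\ell$. Let $W_1$ be its heat potential on $\RR^3$.

The kernel of $\mathsf D_j$ has vanishing moments up to order $2$. So the kernel $\mathsf k$ of $\nabla^l\mathsf D_j\ee^{u\theta_2\Delta}$ has integral zero, and
\begin{equation*}
\int|\mathsf k(y)||y|^\alpha\dd y\le C2^{j(l-\alpha)}(1+4^ju)^{(\alpha-3)/2}.
\end{equation*}
Integration in $u$ gives the first term of \eqref{schauder}. On $B(z,\varrho)$ the field $W-W_1-tH(z)$ solves the homogeneous heat equation. Its derivatives near $z$ are thus bounded by $C'M$, which gives the second term.

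Now let $b_j=(\partial_t-\theta_2\Delta)(\chi_j\mathsf D_jW)$, that is,
\begin{equation*}
b_j=\chi_j\mathsf D_jH+(\partial_t\chi_j-\theta_2\Delta\chi_j)\mathsf D_jW-2\theta_2\nabla\chi_j\cdot\nabla\mathsf D_jW .
\end{equation*}
It is supported in $\{\rho<2^{-j}\}$. By \eqref{schauder},
\begin{equation*}
2^{j\alpha}\|b_j(z)\|_{L^2}+2^{j(\alpha-1)}\|\nabla b_j(z)\|_{L^2}\le C\ell+C'M2^{-j(1-\alpha)} .
\end{equation*}
For any functions $b_j\in H^1_0(D)$ we have
\begin{equation}\label{young}
\Bigl\|A^{\alpha/2}\sum_jb_j\Bigr\|^2\le C\sum_j\gamma_j^2,\qquad\gamma_j=2^{j\alpha}\|b_j\|+2^{j(\alpha-1)}\|\nabla b_j\| .
\end{equation}
Indeed, the part of $A^{\alpha/2}b_j$ with spectrum in $[4^i,4^{i+1})$ has norm at most $C\gamma_j\min\{2^{(i-j)\alpha},2^{(j-i)(1-\alpha)}\}$, and Young's inequality applies.

The terms with $j>j_0$ thus contribute at most $C\ell^2\sum_jv(2^{-j})+C'M^2\le C\ell^2\Lambda(E)+C'M^2$. The term $j_0$ contributes at most $C'M^2$. So does $\Pi W$ itself, by \eqref{young} and the bounds in the proof of (2).
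\end{proof}

\subsection{Proofs of Theorems \ref{th1} and \ref{th2}}
\begin{proof}[\bf Proof of Theorem \ref{th1}]
Put $c_*=1/(2\pi\theta_2)$. We must compare $\|PsP\|_\HS^2$ with $c_*\Lambda(E)$.

\textit{Upper bound.} Let $p_0$ and $s_0$ be $p$ and $s$ with $\mu_0=\Gamma=0$. Take a continuous $\varphi\ge0$, supported in $[1,2]$, with $\int\varphi(u)\dd u/u=2$. Define $k_*\ge0$ by $k_*^2=\varphi(|\omega|+\lambda)s_0^2p_0$. It is continuous, since $s_0^2p_0$ contains the factor $\lambda^{2-\alpha}$.

The function $s_0^2p_0$ is homogeneous of degree $-4-\alpha$. Therefore
\begin{equation*}
s_0^2p_0=\int_0^\infty r^{8+2\alpha}(k_*^2)_r\frac{\dd r}r,\qquad
\frac1{8\pi^2}\iint\frac{k_*^2}{p_0}\,\dd\omega\,\dd\lambda=\frac1{4\pi^2}\int_\RR s_0(y,1)^2\dd y=c_* .
\end{equation*}
By Lemma \ref{lem1}(3), choose $k\in\mathcal A$ with $k^2\ge k_*^2$ and $(8\pi^2)^{-1}\iint k^2/p_0\le c_*+\varepsilon$.

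For $\lambda$ above some level $L\ge2$ we have $s^2p\le(1+\varepsilon)s_0^2p_0$, and only $r\le1$ contributes to the integral above. For $\lambda\le L$ we have $s^2p\le C_\varepsilon w^6$. Hence
\begin{equation*}
s^2\le(1+\varepsilon)\int_0^1r^{8+2\alpha}\frac{k_r^2}p\frac{\dd r}r+C_\varepsilon\frac{w^6}p .
\end{equation*}
By Lemma \ref{lem1}(1), $r^{8+2\alpha}(k_r^2/p)(z,z)\le c_*+2\varepsilon$ on $\{\rho<Rr\}$ for small $r$. The same quantity is bounded for all $r\le1$. Now \eqref{key} and Lemma \ref{lem3} give
\begin{equation*}
\|PsP\|_\HS^2\le\tr(Ps^2)\le(1+\varepsilon)(c_*+2\varepsilon)\int_0^1v(Rr)\frac{\dd r}r+C_\varepsilon .
\end{equation*}
The last integral is at most $\Lambda(E)+C_\varepsilon$.

\textit{Lower bound.} Take a real $\psi$ as in Lemma \ref{lem1}(2), with $\psi(u)=O(u^2)$ at $0$ and $\int_0^\infty\psi(u)^2u^{-2-\alpha}\dd u=2$. Put $c_0=2\theta_2/\sigma^2$ and
\begin{equation*}
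g_{r,z}=c_0^{1/2}r^{-1-\alpha}p^{1/2}\psi_r\delta_z .
\end{equation*}
Integrating $g_{r,z}\otimes g_{r,z}$ against $\dd z\,\dd r/r$ over all $z$ and $r$ gives the multiplier $b=c_0p\lambda^{1+\alpha}$.

We have $\int(\omega^2+a^2)^{-2}\dd\omega/2\pi=1/(4a^3)$. Hence Lemma \ref{lem1}(1) shows that, as $r\to0$ and uniformly for $x\in D_1$,
\begin{equation}\label{diag}
\langle sg_{r,z},g_{r,z}\rangle\to c_*,\qquad\langle bg_{r,z},g_{r,z}\rangle\to c_*,\qquad\|sg_{r,z}\|\lesssim r .
\end{equation}
Let $\mathcal G=\{(r,z):\rho(z)<r<r_0\}$ with $r_0$ small, and let $\mathcal B=\int_{\mathcal G}g\otimes g\,\dd z\,\dd r/r$. This operator has finite trace, because $\|g_{r,z}\|^2\lesssim r^{-2}$ and $v(r)\lesssim r^4\#E$. Since $0\le\mathcal B\le b$, we get $\|\mathcal B\|^2_\HS\le\tr(\mathcal Bb)$. Since $s\ge0$, we get $\langle sPg,Pg\rangle\ge\langle sg,g\rangle-2\|sg\|\|g-Pg\|$. Therefore
\begin{align*}
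\|PsP\|^2_\HS&\ge2\tr(PsP\mathcal B)-\|\mathcal B\|_\HS^2\\
&\ge\int_{\mathcal G}\bigl(2\langle sg,g\rangle-\langle bg,g\rangle-4\|sg\|\|g-Pg\|\bigr)\dd z\frac{\dd r}r .
\end{align*}
By \eqref{diag}, the first two terms contribute at least $(c_*-\varepsilon)\Lambda(E)-C_\varepsilon$ when $r_0$ is small.

It remains to bound the third term. The vector $g_{r,z}$ is an integral of the vectors $p^{1/2}\delta_{(t,x')}$ over $|x'-x|<Rr$, with density $O(r^{-3-\alpha})$. Replace each point $(t,x')$ by a nearest point of $E$. The result lies in the range of $P$. Lemma \ref{lem2} thus gives
\begin{equation*}
\|sg_{r,z}\|\,\|g_{r,z}-Pg_{r,z}\|\lesssim r^{-2-\alpha}\int_{|x'-x|<Rr}\rho(t,x')^\alpha\dd x' .
\end{equation*}
On $\mathcal G$ we have $\rho(t,x')<(R+1)r$. By Fubini's theorem, the integral over $\mathcal G$ is at most a multiple of
\begin{equation*}
\int_{\{\rho<(R+1)r_0\}}\rho(z')^\alpha\int_{\rho(z')/(R+1)}^\infty r^{-\alpha}\frac{\dd r}r\,\dd z'\lesssim1 . \qedhere
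\end{equation*}
\end{proof}

From now on $\Lambda_n\to\infty$, unless stated otherwise. The scales $j>J$ contribute $O(1)$ to $\Lambda_n$. Hence $\Lambda_n\lesssim J$ and $J\to\infty$.

We have $\rho_{F'}\le\rho_{E_n}+2^{-J'}$, and $v=v_{E_n}$ is increasing. Therefore
\begin{equation*}
\Lambda(F')\ge\int_{2^{-J'}}^1v(r)\frac{\dd r}r-C\ge\frac{J'}J\int_{2^{-J}}^1v(r)\frac{\dd r}r-C .
\end{equation*}
It follows that
\begin{equation}\label{nets}
\Lambda(F')/\Lambda_n\to1,\qquad\Lambda(F')\le\Lambda(F)\le\Lambda_n\lesssim J .
\end{equation}

We first analyse $Z(\nu)$ at the true $\nu$, in a slightly larger Gaussian family. Let $a_-=\min_\Theta a(\lambda_1)>0$. For $c\in\RR$, let $Y^c$ be given by \eqref{Y} with $a$ replaced by
\begin{equation*}
a_c(\lambda)=\max\{\theta_2(\lambda+|\kappa|^2/4)-c,\ a_-\}.
\end{equation*}
If $\vt\in\Theta$ and $c=\theta_0$, then $Y^c=Y$.

\begin{prop}\label{prop1}
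Fix $\nu$ and let the data be $\ee^{-\kappa\cdot x/2}Y^c$. Uniformly for $c$ in a bounded set,
\begin{equation*}
\sqrt{\Lambda_n}\,(Z(\nu)-c)\stackrel d\longrightarrow N(0,4\pi\theta_2).
\end{equation*}
There is $c_1>0$ such that, for every $\eta\in(0,1)$ and all large $n$,
\begin{equation*}
\PP(|Z(\nu)-c|>\eta)\le2\exp(-c_1\eta^2\Lambda_n).
\end{equation*}
\end{prop}

\begin{proof}
Take $p,s,P$ at $(\Gamma^\circ,\nu)$ for the design $F'$, and put $M=PsP$. Let $h=c-\theta_2(|\kappa|^2/4-\Gamma^\circ)$, and let $p_c$ be the spectral density of $Y^c$. Then
\begin{equation}\label{expand}
p_c/p=1+hs+O(w^2).
\end{equation}
Where $a_c=a-h$, this follows from $p_c/p=1+(2ah-h^2)/(\omega^2+(a-h)^2)$, and the remainder is $O(h^2w^2)$. The other $\lambda$ form a bounded set, on which both $p_c/p-1$ and $s$ are $O(w^2)$.

The whitened data thus have covariance $\Sigma=I+hM+M_2$, where $M_2$ is the compression of the remainder. For real $m$ and $q\ge1$, Jensen's inequality in an eigenbasis gives $\tr|PmP|^q\le\tr(P|m|^q)$. Since $s\lesssim w$, Lemma \ref{lem3} shows that $M$ is bounded in the Schatten $3$-norm and $M_2$ in the Schatten $3/2$-norm. By H\"older's inequality,
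\begin{equation*}
\tr\{M(\Sigma-I)\}=h\|M\|_\HS^2+O(1),\qquad\|\Sigma^{1/2}M\Sigma^{1/2}\|_\HS^2=\|M\|^2_\HS+O(1).
\end{equation*}
So $Z(\nu)-c=(\mathcal Q+O(1))/\|M\|_\HS^2$. Here $\mathcal Q$ is the centred quadratic form with matrix $\Sigma^{1/2}M\Sigma^{1/2}$, whose operator norm is bounded. By Theorem \ref{th1} and \eqref{nets}, $\|M\|_\HS^2\sim\Lambda_n/(2\pi\theta_2)$. Both claims follow from (F1).
\end{proof}

The next proposition shows that a design which carries much information on $\theta_0$ also separates the other parameters.

\begin{prop}\label{prop2}
For large $n$, the Hellinger affinity of $\PP^F_\vt$ and $\PP^F_{\vt'}$ is at most $\exp(-J^2)$ for all $\vt,\vt'\in\Theta$ with $|\nu'-\nu|\ge\delta_J/2$.
\end{prop}

\begin{proof}
Put $d=|\nu'-\nu|$. By symmetry we may assume $\alpha'\ge\alpha$. Let $K$, $K'$, $K''$ be the covariance matrices on $F$ for $(\Gamma,\nu)$, $(\Gamma,\nu')$, $(\Gamma',\nu')$. By Lemma \ref{lem2}, $K'\lesssim K$ and $K''\lesssim K$.

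\textit{Step 1: a scale at which the design is almost full.} Let $q=\lceil J^{1/3}\rceil$. The ratio $v(2^{q^2-J})/v(2^{-J})$ is $O(J^2)$, and it is a product of $q$ ratios of the form $v(2^{-j})/v(2^{-j-q})$. So there is $j\in[J-q^2,J-q]$ with
\begin{equation*}
v(2^{-j})\le(1+o(1))\,v(2^{-j-q}).
\end{equation*}
Put $\Omega=\{\rho_{E_n}<2^{-j-q}\}$ and $r=2^{-j}/(8L)$, where the constant $L\ge1$ is chosen in Step 2. For $z=(t,x)$ define
\begin{gather*}
\mathfrak d_{r,x}=\sum_{i=0}^3(-1)^i\binom3i\delta_{x+(ir,0)},\\
\mu^1_z=\delta_t\otimes\mathfrak d_{r,x},\qquad\mu^2_z=\delta_t\otimes\mathfrak d_{Lr,x},\qquad\mu^3_z=(\delta_{t+r^2}-\delta_t)\otimes\mathfrak d_{r,x}.
\end{gather*}
By Lemma \ref{lem2}, $\|\mu^l_z\|_\alpha\asymp r^\alpha$.

These measures have at most $12$ atoms in total. For $z\in\Omega$, all the atoms lie in $\{\rho_{E_n}<2^{-j}\}$. Let $G$ be the set of $z\in\Omega$ for which they all lie in $\Omega$. By translation invariance of Lebesgue measure,
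\begin{equation*}
|G|\ge|\Omega|-12\{v(2^{-j})-|\Omega|\}\ge J^{-2}/2 .
\end{equation*}
For $z\in G$, move each atom of $\mu_z^l$ to a nearest point of $F$, and call the result $\tilde\mu^l_z$. Each atom moves by at most $2^{1-j-q}$. With $\varepsilon=2^{-q\min_\Theta\alpha}$, we get $N(\tilde\mu_z^l-\mu_z^l)\lesssim\varepsilon r^\alpha$. Note that $\varepsilon$ tends to zero faster than any power of $1/J$.

\textit{Step 2: three variances determine the parameter.} Let $\mathcal V_l$ be the variance of $Y(\mu^l_z)$ for $\sigma=1$. On the atoms, $\ee^{-\kappa\cdot x'/2}=\ee^{-\kappa\cdot x/2}(1+O(r))$, and the $\kappa$-derivative of the last factor is $O(r)$. Also $r\lesssim\varepsilon r^\alpha$. Lemmas \ref{lem2} and \ref{lem4} therefore give
\begin{equation}\label{logvar}
\log K_\vt(\tilde\mu^l_z,\tilde\mu^l_z)=\log\sigma^2-\kappa\cdot x+\log\mathcal V_l+\mathcal R_l,\qquad|\nabla_\nu\mathcal R_l|\lesssim J\varepsilon .
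\end{equation}
Let $\pi_r$ be the probability measure that gives $\lambda_i$ a mass proportional to
\begin{equation*}
(\lambda_i+\mu_0)^{-\alpha}(\lambda_i+\Gamma)^{-1}\mathfrak d_{r,x}(e_i)^2 .
\end{equation*}
Lemma \ref{lem2} with exponents $\alpha$ and $\alpha\pm\beta$ shows that $\int(r^2\lambda)^{\pm\beta}\dd\pi_r\lesssim1$, uniformly in small $r$. Thus $\log(r^2\lambda)$ has bounded moments under $\pi_r$.

Both $\mathcal V_1$ and $\mathcal V_2$ are proportional to $1/\theta_2$, the measure $\pi_r$ does not depend on $\theta_2$, and
\begin{equation*}
\partial_\alpha\log\mathcal V_1=-\int\log(\lambda+\mu_0)\dd\pi_r=2\log r+O(1),\qquad\frac{\mathcal V_3}{\mathcal V_1}=2\int(1-\ee^{-r^2a})\dd\pi_r .
\end{equation*}
In the same way $\partial_\alpha\log\mathcal V_2=2\log(Lr)+O(1)$, with a bound independent of $L$. For $L$ large and fixed we obtain
\begin{align*}
\partial_\alpha\log(\mathcal V_2/\mathcal V_1)&\ge1,&\partial_{\theta_2}\log(\mathcal V_2/\mathcal V_1)&=0,\\
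\partial_\alpha\log(\mathcal V_3/\mathcal V_1)&=O(1),&\partial_{\theta_2}\log(\mathcal V_3/\mathcal V_1)&\gtrsim1 .
\end{align*}
Let $\mathcal S(z)$ be the largest absolute change of the three quantities \eqref{logvar} between $(\Gamma,\nu)$ and $(\Gamma,\nu')$. Integrating along the segment, we bound successively $|\alpha'-\alpha|$, $|\theta_2'-\theta_2|$ and the affine part. This gives
\begin{equation*}
|\alpha'-\alpha|+|\theta'_2-\theta_2|+|\log(\sigma'^2/\sigma^2)-(\kappa'-\kappa)\cdot x|\lesssim J\mathcal S(z)+J^2\varepsilon d .
\end{equation*}
An affine function with coefficient vector of length one has modulus below $u$ only on a set of measure $O(u)$ in a bounded region. Hence $\mathcal S(z)\gtrsim J^{-3}d$ on a subset of $G$ of measure at least $J^{-2}/4$.

\textit{Step 3: summation.} Work in the Gaussian Hilbert space of $X$ under $(\Gamma,\nu)$. Let $P_F$ project onto the span of $X|_F$, and let $T$ be the operator on this span that represents $K'-K$. Then $\|T\|_\HS=\mathfrak h(K,K')$. Also $\|T\|_\op\lesssim Jd$. This follows from Lemma \ref{lem4} if $Jd\le1$, and from $0\le K'\lesssim K$ otherwise.

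By Step 2, there are $l$, a sign and $G'\subset G$ with $|G'|\gtrsim J^{-2}$ such that $\tilde g_z=r^{-\alpha}X(\tilde\mu^l_z)$ satisfies
\begin{equation*}
\pm\langle T\tilde g_z,\tilde g_z\rangle\gtrsim J^{-3}d,\qquad z\in G'.
\end{equation*}
Put $g_z=r^{-\alpha}X(\mu_z^l)$. Since $\|P_Fg_z-\tilde g_z\|\lesssim\varepsilon$, the same inequality holds with $P_Fg_z$ in place of $\tilde g_z$.

Let $\mathcal B=\int_{G'}g_z\otimes g_z\,\dd z$. We have $|\hat\mu^l_0(\omega,\zeta)|^2|\zeta|^{-4-2\alpha}\lesssim r^{4+2\alpha}$. Lemma \ref{lem2}(1) and Plancherel's theorem then give
\begin{equation*}
\Bigl\|\int_{G'}u(z)g_z\,\dd z\Bigr\|^2\lesssim r^4\int_{G'}u^2\,\dd z .
\end{equation*}
So $\|\mathcal B\|_\op\lesssim r^4$. As $\tr\mathcal B\lesssim1$, we get $\|\mathcal B\|_\HS\lesssim r^2$. Therefore
\begin{equation*}
\mathfrak h(K,K')\ge\frac{|\tr(TP_F\mathcal BP_F)|}{\|\mathcal B\|_\HS}\gtrsim J^{-5}4^{J-q^2}d\gtrsim2^{J^{2/3}} .
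\end{equation*}

Finally, changing $\Gamma$ multiplies $p$ by $1+O(s)$. Lemma \ref{lem3} gives $\mathfrak h(K',K'')\lesssim\sqrt J$. Since $K'\lesssim K$, it follows that $\mathfrak h(K,K'')\ge\mathfrak h(K,K')-O(\sqrt J)$. Now apply (F2).
\end{proof}

\begin{prop}\label{prop3}
Fix $\nu$. For large $n$ and all $\Gamma$ with $\vt\in\Theta$, the event
\begin{equation*}
S_n=\{|\hat\nu-\nu|>\delta_J\}\cup\{|Z(\hat\nu)-Z(\nu)|>2^{-J^{2/3}}\}
\end{equation*}
satisfies $\PP^F_\vt(S_n)\le\exp(-J^{3/2}/2)$.
\end{prop}

\begin{proof}
Let $\vt_J$ be a grid point nearest to $\vt$. By Lemma \ref{lem4} and (F2), the total variation distance between $\PP^F_\vt$ and $\PP^F_{\vt_J}$ is $O(4^JJ\ee^{-J^{3/2}})$. Under $\vt_J$, the probability that $\vt'$ has at least the likelihood of $\vt_J$ is bounded by their affinity. The grid has $O(\ee^{6J^{3/2}})$ points. Proposition \ref{prop2} and a union bound thus give $\PP_\vt^F(|\hat\nu-\nu|>\delta_J)\le\frac12\exp(-J^{3/2}/2)$.

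For the second event, let $K,\dot K$ be the matrices in \eqref{Z} at $\nu$. Let $K',\dot K'$ be those at a grid value $\nu'$ with $|\nu'-\nu|\le\delta_J$. Put
\begin{gather*}
M=K^{-1/2}\dot KK^{-1/2},\qquad\tilde K=K^{-1/2}K'K^{-1/2},\qquad M'=K^{1/2}K'^{-1}\dot K'K'^{-1}K^{1/2}.
\end{gather*}
By Lemma \ref{lem4}, $\tilde K-I$ and $M'-M$ have operator norm $O(J\delta_J)$. Their size is $O(16^{J'})$. So their Hilbert--Schmidt norms are at most $\epsilon=2^{-J^{3/4}}$ for large $n$.

The vector $\zeta=K^{-1/2}\mathbf X$ has covariance $\Sigma\lesssim I$. By Lemma \ref{lem3}, $\|\Sigma-I\|_\HS+\|M\|_\HS\lesssim\sqrt J$. At $\nu'$, the denominator in \eqref{Z} is
\begin{equation*}
\tr\{(M'\tilde K)^2\}=\|M\|_\HS^2+O(\epsilon\sqrt J).
\end{equation*}
The numerator is $\langle M'\zeta,\zeta\rangle-\tr(M'\tilde K)$. It differs from the numerator at $\nu$ by
\begin{equation*}
\langle(M'-M)\zeta,\zeta\rangle-\tr\{(M'-M)\Sigma\}+O(\epsilon\sqrt J).
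\end{equation*}
Apply (F1) and a union bound over the grid. Outside an event of probability $O(\ee^{6J^{3/2}-J^2})$, all these differences are $O(\epsilon J^2)$, and the numerator at $\nu$ is $O(J^3)$. Since $\|M\|_\HS\to\infty$, we get $|Z(\nu')-Z(\nu)|\lesssim\epsilon J^4+\delta_J$ for all such $\nu'$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
(1) By Lemma \ref{lem3} and (F2), two parameters that differ only in $\Gamma$ have relative entropy $O(\Lambda_n)$. This is bounded along a subsequence, so no test can separate them consistently.

(2) Combine Propositions \ref{prop1} and \ref{prop3}, using $\Lambda_n\lesssim J$.

(3) Take $p,s,P$ at $\vt$ for the design $E_n$, and put $M=PsP$. Shift $\theta_0$ by $h=u/\sqrt{\Lambda_n}$. By \eqref{expand} and Lemma \ref{lem3}, the whitened covariance is $I+\Sigma_1$, where $\|\Sigma_1-hM\|_\HS=O(h^2)$. Hence $\|\Sigma_1\|_\op\to0$ and $\|\Sigma_1\|^2_\HS\to u^2/(2\pi\theta_2)$. With $\zeta$ standard Gaussian, the log-likelihood ratio is
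\begin{align*}
&-\tfrac12\log\det(I+\Sigma_1)+\tfrac12\langle\{I-(I+\Sigma_1)^{-1}\}\zeta,\zeta\rangle\\
&\qquad=\frac u{2\sqrt{\Lambda_n}}\bigl(\langle M\zeta,\zeta\rangle-\tr M\bigr)-\frac{u^2}{8\pi\theta_2}+o_p(1).
\end{align*}
By (F1) and Theorem \ref{th1}, the coefficient of $u$ converges in law to $N(0,1/(4\pi\theta_2))$.
\end{proof}

\subsection{Proofs of Theorems \ref{th3} and \ref{th4}}
Constants may now depend on $\nu$, $f$ and $\xi$. We work on a bounded time interval that contains the window in its interior. Put $U=\ee^{\kappa\cdot x/2}X$, $\mathcal L=\partial_t+\theta_2A$ and
\begin{equation*}
\Phi(x,u)=\ee^{\kappa\cdot x/2}f(\ee^{-\kappa\cdot x/2}u)-\theta_2|\kappa|^2u/4 .
\end{equation*}
Then $\mathcal LU=\Phi(x,U)+\sigma(A+\mu_0)^{-\alpha/2}\dot B$, where $B=\sum_ie_iB_i$.

We use the entropy form of Girsanov's theorem; see \cite{Leh}. If $u$ is adapted, then the law of $B+\int_0^\cdot u\,\dd t$ has entropy at most $\frac12\EE\int\|u\|^2\dd t$ relative to the law of $B$. This also holds conditionally on $\mathscr F_0$. The noise is additive and the drifts are Lipschitz, so each of our equations is solved pathwise by a measurable function of the initial value and $B$. This has the following consequence.
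\begin{enumerate}
\item[(F4)] Add an adapted drift $b$ to the equation of $U$ or of $Y^c$, and keep the initial value. Then the law of the new solution has entropy at most $C\,\EE\int\|A^{\alpha/2}b\|^2\dd t$ relative to the law of the original solution.
\end{enumerate}

The difference $W=U-Y^c$ solves $\mathcal LW=H^c$, where
\begin{equation}\label{Hc}
H^c=\ee^{\kappa\cdot x/2}\{f(X)-cX\}+(c-\theta_2|\kappa|^2/4)W+R^c .
\end{equation}
Here $R^c$ comes from the modes that are modified in $a_c$. It is a finite sum of eigenfunctions multiplied by Ornstein--Uhlenbeck processes. Both $W$ and $H^c$ are bounded in $L^4$. Hence, on compact subsets of $(0,\infty)\times D$, the fields $W$ and $R^c$ are Lipschitz in $L^4$. By Lemma \ref{lem2}, $X$ is $\alpha$-H\"older in $L^4$ there.

Let $\UU,\mathcal K,E$ be as in Lemma \ref{lem5}, with $\UU\subset\{t>t_0\}$ for some $t_0\ge0$. Let $G\in\mathscr F_{t_0}$, and let $\ell$ be the $\alpha$-H\"older constant of $\ind_GH^c$ in $L^2$ on $\UU$. Define
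\begin{equation*}
\tilde Y=Y^c+\Pi(\ind_GW).
\end{equation*}
This process is adapted. It solves the equation of $Y^c$ with the extra drift $(\partial_t+a_c(A))\Pi(\ind_GW)$, and $a_c(A)-\theta_2A$ is a bounded function of $A$. Lemma \ref{lem5} and (F4) give
\begin{equation}\label{coupling}
\tilde Y|_E=U|_E\ \text{ on }G,\qquad\KL\bigl(\mathrm{law}(\tilde Y)\,|\,\mathrm{law}(Y^c)\bigr)\le C\ell^2\Lambda(E)+C' .
\end{equation}
The constant $C$ does not depend on $\UU$, $\mathcal K$ or $G$.

\begin{proof}[\bf Proof of Theorem \ref{th4}(1)]
Relative entropy on $\RR^E$ is the supremum of the entropies of the finite-dimensional marginals. So we may assume that $E$ is finite. Take $\mathcal K=\OO$ and a fixed neighbourhood $\UU$. The first entropy in \eqref{KL} is bounded by \eqref{coupling}, with $c=\theta_0$ and $G$ the sure event.

For the second entropy we seek an adapted field $V$ such that
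\begin{equation}\label{fixed}
V=W-\Pi W,\qquad\mathcal LW=\Phi(x,Y+V)+\theta_2\Gamma Y,\qquad W_0=U_0-Y_0 .
\end{equation}
Write $[V]_t=\sup_x\|V(t,x)\|_{L^2}$, and let $\Psi$ be the map that sends $V$ to $W-\Pi W$. On compact subsets of $D$ we have $|\nabla\ee^{-uA}g|\lesssim u^{-1/2}\sup|g|$ for bounded $u$. Lemma \ref{lem5}(1) thus gives
\begin{equation*}
[\Psi(0)]_t\lesssim1,\qquad[\Psi(V)-\Psi(V')]_t\lesssim\int_0^t(t-u)^{-1/2}[V-V']_u\,\dd u .
\end{equation*}
Picard iteration yields an adapted solution of \eqref{fixed}, bounded in $L^2$ uniformly in $E$.

By Lemma \ref{lem5}(2), $V$ vanishes on $E$ and is $\alpha$-H\"older in $L^2$ on $\UU$, uniformly in $E$. The right side of the equation for $W$ is then $\alpha$-H\"older as well, so Lemma \ref{lem5}(3) applies.

The field $U'=Y+V$ equals $Y$ on $E$ and starts from $U_0$. It solves
\begin{equation*}
\mathcal LU'=\Phi(x,U')-\mathcal L\Pi W+\sigma(A+\mu_0)^{-\alpha/2}\dot B .
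\end{equation*}
Now (F4) bounds the second entropy by $C\Lambda(E)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3}]
By \eqref{KL} and \eqref{nets}, the law of $X|_F$ has entropy $O(J)$ relative to $\PP^F_{(\Gamma^\circ,\nu)}$. By Proposition \ref{prop3} and (F3), $\PP(S_n)=O(J^{-1/2})$. This proves the first assertion. It also reduces the second to showing that $Z(\nu)\to f'(X(z^*))$ in probability.

Fix $\eta,\eta'\in(0,1)$ and a small $\varrho>0$. Write $z^*=(t^*,x^*)$. Let $\UU=B(z^*,\varrho)$, let $\mathcal K$ be the closed ball of half that radius, and put
\begin{equation*}
t_0=t^*-\varrho^2,\qquad\hat c=f'(X(t_0,x^*)).
\end{equation*}
Divide the range of $f'$ into $O(1/\eta')$ intervals of length at most $\eta'$. For the interval with midpoint $c$, let $G_c\in\mathscr F_{t_0}$ be the event that it contains $\hat c$.

For $z,z'\in\UU$, the increment of $f(X)-cX$ equals $(\bar f-c)(X(z)-X(z'))$. Here $\bar f$ is the average of $f'$ between $X(z)$ and $X(z')$. Since $f'$ is bounded and continuous, $\|\bar f-\hat c\|_{L^4}\to0$ as $\varrho\to0$, uniformly in $z,z'$. The other contributions to the increment of \eqref{Hc} are Lipschitz, so they add $O(\varrho^{1-\alpha})$ to the H\"older constant. Thus the H\"older constant of $\ind_{G_c}H^c$ on $\UU$ satisfies
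\begin{equation*}
\ell_c\le C\eta'+o_\varrho(1).
\end{equation*}

For large $n$ we have $F'\subset\mathcal K$. Apply \eqref{coupling} with $E=F'$ and $G=G_c$, together with (F3) and the tail bound of Proposition \ref{prop1}. This gives
\begin{equation*}
\limsup_n\PP\bigl(G_c\cap\{|Z(\nu)-c|>\eta\}\bigr)\le\limsup_n\frac{C\ell_c^2\Lambda_n+C'+\log2}{c_1\eta^2\Lambda_n-\log2}\lesssim\frac{\ell_c^2}{\eta^2}.
\end{equation*}
Summing over $c$, we obtain
\begin{equation*}
\limsup_n\PP(|Z(\nu)-\hat c|>\eta+\eta')\lesssim\frac{\eta'+o_\varrho(1)/\eta'}{\eta^2}.
\end{equation*}
As $\varrho\to0$, $\hat c$ tends to $f'(X(z^*))$ in probability. Let first $\varrho\to0$ and then $\eta'\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th4}(2)]
Let $z^*\in E^*$. Choose finite sets $E_n\subset E\cap B(z^*,1/n)$ with $\Lambda(E_n)\to\infty$, and points $z_n\in E_n$. Take $\Theta$ large enough to contain $(\Gamma^\circ,\nu)$ and $(\Gamma^\circ,\tilde\nu)$. By Theorem \ref{th3},
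\begin{equation*}
(\hat\nu,\hat\theta_0,X(z_n))\stackrel p\longrightarrow\bigl(\nu,f'(X(z^*)),X(z^*)\bigr).
\end{equation*}
The corresponding limit holds under $(\tilde\nu,\tilde f,\tilde\xi)$. Along a subsequence, both convergences are almost sure. Hence the event
\begin{equation*}
S=\{\lim\hat\nu=\nu,\ \lim\hat\theta_0=f'(\lim X(z_n))\}
\end{equation*}
has probability one under the first law.

Under the second law, $S$ has probability zero if $\nu\ne\tilde\nu$. If $\nu=\tilde\nu$, its probability is that of $f'(X(z^*))=\tilde f'(X(z^*))$. By part (1) with $E=\{z^*\}$, the law of $X(z^*)$ is equivalent to Lebesgue measure. So this probability is zero if $f'\ne\tilde f'$ almost everywhere. It is less than one unless $f'=\tilde f'$ everywhere.
\end{proof}

\begin{proof}[\bf Proof of Remark \ref{rmkinit}]
For $f(u)=\theta_0u$, the field $W=U-Y$ solves $(\partial_t+a(A))W=0$. It is therefore smooth in $(0,\infty)\times D$. Let $\chi$ be a smooth compactly supported cutoff equal to $1$ on $\OO$. Applying (F4) to $Y+\chi W$ shows that $\PP^\OO_{\nu,f,\xi}\ll\PP^\OO_\vt$. Limits in probability thus carry over.

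The normalized quadratic form in Proposition \ref{prop1} has operator norm tending to zero. Removing any fixed finite-dimensional subspace of the Gaussian space changes it by $o(1)$ in $L^2$. It is therefore asymptotically independent of every integrable function of $X|_\OO$, and its limit law is the same under the new measure.
\end{proof}

\end{document}
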